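\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Critical branching Brownian motion with absorption: \\
survival probability by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it MSC 2020}. Primary 60J80; Secondary 60J65, 35K57, 35B51}
\footnotetext{{\it Key words and phrases}. Branching Brownian motion, survival probability,
Fisher-KPP equation, maximum principle}}

\vspace{-.3in}
\begin{abstract}
Berestycki, Berestycki, and Schweinsberg (2014) determined, up to a constant factor, the
probability that branching Brownian motion with drift $-\sqrt{2}$ and absorption at zero is
still alive at time $t$. We give a short proof of their theorem. The profile predicted by
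Derrida and Simon (2007) is a supersolution of the equation satisfied by the survival
probability, and after two explicit terms are added, a small multiple of it is a subsolution.
Both bounds then follow from the maximum principle.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Start a particle at $x > 0$ and let it perform Brownian motion with drift $-\sqrt{2}$. At rate
$1$ it is replaced by two particles, which continue independently according to the same rules,
and any particle that hits $0$ is removed. We write $\P_x$ for the law of this process and
$\zeta$ for the time at which the last particle is removed. Kesten \cite{kesten} proved that
$\zeta$ is almost surely finite, and that this fails for any weaker drift. He also showed that
$\log \P_x(\zeta > t) = -(3\pi^2 t)^{1/3} + O((\log t)^2)$ for fixed $x$.

Berestycki, Berestycki, and Schweinsberg \cite{bbs} reduced the error to $O(1)$ and found the
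dependence on $x$. The purpose of this paper is to give a simple proof of their result, which
is Theorem \ref{main} below. We keep their notation
$$\tau = \frac{2\sqrt{2}}{3\pi^2}, \hspace{.5in} c = \tau^{-1/3}.$$

\begin{Theo}\label{main}
There are constants $C_1, C_2 > 0$ such that, whenever $t > 0$ and $0 < x < ct^{1/3} - 1$,
\begin{equation}\label{main1}
C_1 e^{\sqrt{2}x} \sin\bigg(\frac{\pi x}{ct^{1/3}}\bigg) t^{1/3} e^{-(3\pi^2 t)^{1/3}}
\leq \P_x(\zeta > t) \leq
C_2 e^{\sqrt{2}x} \sin\bigg(\frac{\pi x}{ct^{1/3}}\bigg) t^{1/3} e^{-(3\pi^2 t)^{1/3}}.
\end{equation}
Consequently, there are constants $C_3, C_4 > 0$ such that for each $x > 0$ and all large
enough $t$,
\begin{equation}\label{main2}
C_3\, x e^{\sqrt{2}x} e^{-(3\pi^2 t)^{1/3}} \leq \P_x(\zeta > t) \leq
C_4\, x e^{\sqrt{2}x} e^{-(3\pi^2 t)^{1/3}}.
\end{equation}
\end{Theo}

The second theorem of \cite{bbs}, which locates the extinction time when $x$ is large, comes
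with little extra work.

\begin{Theo}\label{extinct}
For every $\varepsilon > 0$ there is a $\beta > 0$ such that
$\P_x(|\zeta - \tau x^3| < \beta x^2) \geq 1 - \varepsilon$ for all large enough $x$.
\end{Theo}

The proof in \cite{bbs} begins with two-sided estimates on the density of particles in a
shrinking strip. These give the first two moments of the number of particles that reach the
curved side of the strip. A supercritical branching process, constructed with the help of a
limit theorem of Neveu, then shows that such particles have a good chance of leaving
descendants at time $t$. Roberts \cite{roberts} obtained closely related estimates in his work
on the consistent maximal displacement, and the method of \cite{bbs} was adapted to slightly
subcritical drifts in \cite{blms}. Maillard and Schweinsberg \cite{ms} proved, by way of a
continuous-state branching process, that for fixed $x$ the quantity
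$e^{(3\pi^2 t)^{1/3}} \P_x(\zeta > t)$ converges to a positive limit. We do not recover that
finer result.

We use none of these estimates. Instead we work with the Fisher-KPP equation satisfied by
$\P_x(\zeta > t)$. Put
\begin{equation}\label{Hdef}
L = L(t) = ct^{1/3}, \hspace{.5in}
H(t,x) = L e^{-\sqrt{2}L} \sin\bigg(\frac{\pi x}{L}\bigg).
\end{equation}
Since $\sqrt{2}L = (3\pi^2 t)^{1/3}$, the bounds (\ref{main1}) say that
$e^{-\sqrt{2}x}\P_x(\zeta > t)$ is comparable to $H(t,x)$. The function $H$ solves the heat
equation only approximately, but the error is nonnegative for $0 \leq x \leq L$. This gives
the upper bound. For the lower bound we must overcome both this error and the nonlinear term.
We do so by adding to $H$ two functions that are convex in $x$ and decreasing in $t$, one
quadratic and one exponential. They are so small that the zero of $H$ at $x = L$ moves by less
than $4$.

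The profile $e^{\sqrt{2}x}H(t,x)$ is due to Derrida and Simon, who proposed it as an
approximate solution of the Fisher-KPP equation; see (8) and (9) of \cite{ds}. It also serves
as the weight given to a particle in \cite{ms} and, up to a factor depending on time, in
\cite{bbs}. Our approach is in the spirit of the proof of Bramson's logarithmic correction by
Hamel, Nolen, Roquejoffre, and Ryzhik \cite{hnrr}, which compares the solution with that of a
linear problem with a moving boundary; see also \cite{bhr} for algebraic corrections.
Absorbing the nonlinear term with an extra exponential is a familiar device in the
construction of subsolutions to equations of this type. The contribution of the present paper
is the pair of barriers in Lemmas \ref{super} and \ref{sub}, which we have not seen elsewhere.

\subsection{Organization of the paper}

Section \ref{eqsec} recalls three standard facts, with proofs. The two barriers are checked in
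Section \ref{barsec}, and the theorems are deduced in Section \ref{pfsec}. The letter $C$
stands for a positive constant, not necessarily the same at each occurrence, and we write
$f \asymp g$ when $C^{-1} g \leq f \leq Cg$ on the indicated range. We use $\partial_t$ and
$\partial_x$ for partial derivatives.

\section{The Fisher-KPP equation in a strip}\label{eqsec}

For $t > 0$ and $x > 0$, let
$$u(t,x) = \P_x(\zeta > t), \hspace{.5in} w(t,x) = e^{-\sqrt{2}x} u(t,x),$$
and set $u(t,0) = w(t,0) = 0$. Define the operator $Q$ by
$$Qf = \partial_t f - \frac{1}{2} \partial_x^2 f + e^{\sqrt{2}x} f^2.$$

\subsection{The equation for the survival probability}

Brownian motion killed at the origin has transition density
\begin{equation}\label{gdef}
g_t(x,y) = \frac{e^{-(x-y)^2/2t} - e^{-(x+y)^2/2t}}{\sqrt{2\pi t}}
= \sqrt{\frac{2}{\pi t}} \, e^{-(x^2+y^2)/2t} \sinh\bigg(\frac{xy}{t}\bigg).
\end{equation}
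By Girsanov's Theorem, adding the drift $-\sqrt{2}$ multiplies this density by
$e^{\sqrt{2}(x-y) - t}$. In particular, a single path with this drift avoids the origin up to
time $t$ with probability $e^{\sqrt{2}x - t} h(t,x)$, where
$$h(t,x) = \int_0^\infty g_t(x,y) e^{-\sqrt{2}y} \, dy.$$

The first lemma is McKean's classical observation \cite{mckean} in the presence of absorption.
In terms of $u$, it says that
$\partial_t u = \frac{1}{2}\partial_x^2 u - \sqrt{2}\,\partial_x u + u - u^2$.

\begin{Lemma}\label{pde}
The function $w$ is continuous on $(0,\infty) \times [0,\infty)$. On $(0,\infty)^2$, it is of
class $C^{1,2}$ and satisfies $Qw = 0$.
\end{Lemma}

\begin{proof}
Two particles at $y$ have a descendant alive $r$ units of time later with probability
$(2u - u^2)(r,y)$. Condition on the first branching time and multiply by
$e^{2t - \sqrt{2}x}$ to get
$$e^{2t} w(t,x) = h(t,x) + \int_0^t \int_0^\infty g_s(x,y) f(t-s,y) \, dy \, ds,
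\qquad f(r,y) = e^{2r - \sqrt{2}y} (2u - u^2)(r,y).$$
This is Duhamel's formula for the heat equation on the half-line, or, after odd reflection, on
the line. The source $f$ is bounded on bounded time intervals. The heat potential of such a
function is locally H\"older continuous, and on any open set where the source is locally
H\"older continuous, the potential is $C^{1,2}$ and solves the inhomogeneous heat equation
(see Chapter 1 of \cite{friedman}). The first fact shows that $w$, and hence $f$, is locally
H\"older continuous on $(0,\infty) \times [0,\infty)$. The second then gives
$(\partial_t - \frac{1}{2}\partial_x^2)(e^{2t}w) = f = e^{2t}(2w - e^{\sqrt{2}x}w^2)$ on
$(0,\infty)^2$, which is the equation $Qw = 0$.
\end{proof}

\begin{Lemma}\label{bounded}
Fix $0 < a \leq b$ and $R > 0$. Then $w(t,x) \asymp x$ for $a \leq t \leq b$ and
$0 < x \leq R$.
\end{Lemma}

\begin{proof}
The process survives if one fixed line of descent does, and $u(t,x)$ is at most the expected
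number of particles at time $t$, which is $e^t$ times the survival probability of a single
path. Thus $e^{-t} h \leq w \leq h$. Because $v \leq \sinh v \leq v e^v$ for $v \geq 0$,
equation (\ref{gdef}) gives $C^{-1} xy e^{-y^2/2a} \leq g_t(x,y) \leq Cxy$ for all $y > 0$
and all $(t,x)$ in the stated range. Hence $h(t,x) \asymp x$.
\end{proof}

\subsection{The comparison principle}

Let $t_0 > 0$, and let $r : [t_0,\infty) \rightarrow (0,\infty)$ be continuous. Consider the
strip $D = \{(t,x) : t \geq t_0, \ 0 \leq x \leq r(t)\}$. Its boundary $\partial D$ consists
of the points of $D$ with $t = t_0$, $x = 0$, or $x = r(t)$.

\begin{Lemma}\label{compare}
Let $f$ and $g$ be continuous on $D$ and $C^{1,2}$ on $D \setminus \partial D$, with
$g \geq 0$. If $Qf \leq Qg$ on $D \setminus \partial D$ and $f \leq g$ on $\partial D$, then
$f \leq g$ on $D$.
\end{Lemma}

\begin{proof}
Otherwise, for some $t_1$, the maximum of $f - g$ over the compact set
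$D \cap \{t \leq t_1\}$ is positive. It is attained at a point outside $\partial D$. At that
point, $\partial_t(f-g) \geq 0$ and $\partial_x^2(f-g) \leq 0$, while $f > g \geq 0$ implies
$f^2 > g^2$. So $Qf > Qg$ there, a contradiction.
\end{proof}

\section{Barriers along the curve $L(t) = ct^{1/3}$}\label{barsec}

Let $L$ and $H$ be as in (\ref{Hdef}). Differentiating $L^3 = t/\tau$ gives
\begin{equation}\label{ode}
\sqrt{2}\, L' = \frac{\pi^2}{2L^2}.
\end{equation}
We will also use the elementary bounds
\begin{equation}\label{sine}
L \sin\bigg(\frac{\pi x}{L}\bigg) \geq 2\min\{x, L-x\} \quad (0 \leq x \leq L), \qquad
L \bigg|\sin\bigg(\frac{\pi x}{L}\bigg)\bigg| \leq \pi \min\{x, |L-x|\} \quad (x \geq 0).
\end{equation}

\subsection{A supersolution}

\begin{Lemma}\label{super}
For all $t > 0$, we have
\begin{align}
\partial_t H - \tfrac{1}{2}\partial_x^2 H &\geq 0 && \mbox{for } 0 \leq x \leq L,
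\label{Hlow} \\
\partial_t H - \tfrac{1}{2}\partial_x^2 H &\leq 11 L^{-2} e^{-\sqrt{2}L}
&& \mbox{for } 0 \leq x \leq 2L. \label{Hup}
\end{align}
\end{Lemma}

\begin{proof}
Write $\theta = \pi x/L$ and $k(\theta) = \sin\theta - \theta\cos\theta$. Then
$$\partial_t H = L' e^{-\sqrt{2}L} k(\theta) - \sqrt{2}\,L' H, \hspace{.5in}
\frac{1}{2}\partial_x^2 H = -\frac{\pi^2}{2L^2} H.$$
By (\ref{ode}), the two multiples of $H$ are equal, so
$$\partial_t H - \frac{1}{2}\partial_x^2 H = L' e^{-\sqrt{2}L} k(\theta).$$
Since $k'(\theta) = \theta\sin\theta$, the function $k$ increases from $0$ to $\pi$ on
$[0,\pi]$ and decreases on $[\pi,2\pi]$. This gives (\ref{Hlow}). It also gives (\ref{Hup}),
because $\pi L' = \pi^3/(2\sqrt{2}L^2)$ and $\pi^3/(2\sqrt{2}) = 10.96\ldots < 11$.
\end{proof}

\subsection{A subsolution}

Define $F = H + G$, where
$$G(t,x) = e^{-\sqrt{2}L} \bigg( \frac{11x^2}{L^2} + e^{-L-4}(e^x - 1) \bigg).$$
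The first term of $G$ will cancel the error in (\ref{Hup}), and the second will dominate the
nonlinear term in $Q$.

\begin{Lemma}\label{sub}
There are constants $t_0$ and $\delta_0 > 0$, with $L(t_0) \geq 4$, such that for all
$t \geq t_0$,
\begin{enumerate}
\item[(i)] $F(t,L+4) < 0$;
\item[(ii)] $Q(\delta F) \leq 0$ for $0 \leq x \leq L+4$ and $0 < \delta \leq \delta_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have
$$e^{\sqrt{2}L} F(t,L+4) \leq -L\sin\bigg(\frac{4\pi}{L}\bigg)
+ 11\bigg(1 + \frac{4}{L}\bigg)^2 + 1.$$
As $t \rightarrow \infty$, the right-hand side tends to $12 - 4\pi < 0$. We can therefore
choose $t_0$ so that $L(t_0) \geq 4$ and (i) holds.

Now let $t \geq t_0$ and $0 \leq x \leq L+4$, so that $x \leq 2L$. Put
$z = L + 4 - x \geq 0$. For fixed $x$, both terms of $G$ are nonincreasing functions of $L$,
so $\partial_t G \leq 0$. Also,
$\frac{1}{2}\partial_x^2 G = e^{-\sqrt{2}L}(11L^{-2} + \frac{1}{2}e^{-z})$. Together with
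(\ref{Hup}), this gives
\begin{equation}\label{linear}
\partial_t F - \frac{1}{2}\partial_x^2 F \leq -\frac{1}{2} e^{-\sqrt{2}L} e^{-z}.
\end{equation}
Next, $|H| \leq \pi(z+4)e^{-\sqrt{2}L}$ by (\ref{sine}), and
$0 \leq G \leq 45e^{-\sqrt{2}L}$. Since $x = L + 4 - z$ and $\sqrt{2} > 1$, there is an
absolute constant $A$ such that
\begin{equation}\label{nonlinear}
e^{\sqrt{2}x} F^2 \leq C e^{-\sqrt{2}L} (1+z)^2 e^{-\sqrt{2}z} \leq A e^{-\sqrt{2}L} e^{-z}.
\end{equation}
By (\ref{linear}) and (\ref{nonlinear}),
$Q(\delta F) \leq \delta(A\delta - \frac{1}{2}) e^{-\sqrt{2}L} e^{-z}$. Thus (ii) holds with
$\delta_0 = 1/(2A)$.
\end{proof}

\section{Proofs of main results}\label{pfsec}

\begin{proof}[Proof of Theorem \ref{main}]
To prove (\ref{main1}), we must show that $w \asymp H$ for $0 < x < L - 1$. This range is
empty unless $t > \tau$. Let $t_0$ and $\delta_0$ be the constants from Lemma \ref{sub}.

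First, let $\tau \leq t \leq t_0$ and $0 < x \leq L-1$. Then
$x/L \leq \min\{x, L-x\} \leq x$ and $1 \leq L \leq L(t_0)$, so (\ref{sine}) gives
$H \asymp x$. By Lemma \ref{bounded}, $w \asymp H$ on this range. It remains to treat
$t \geq t_0$.

For the upper bound, consider the strip $D$ with $r(t) = L - 1$. We have just seen that
$w \leq CH$ when $t = t_0$, and both functions vanish when $x = 0$. When $x = L-1$, we have
$w \leq e^{-\sqrt{2}(L-1)}$ because $u \leq 1$, and $H \geq 2e^{-\sqrt{2}L}$ by (\ref{sine}).
Hence there is a constant $K$ such that $w \leq KH$ on $\partial D$. Inside $D$, we have
$KH \geq 0$, and $Q(KH) \geq 0 = Qw$ by (\ref{Hlow}) and Lemma \ref{pde}. Lemma \ref{compare}
now gives $w \leq KH$ on $D$.

For the lower bound, consider the strip $D$ with $r(t) = L + 4$. The function $F(t_0,\cdot)$
is smooth and vanishes at $0$, so $F(t_0,x) \leq Cx$ for $0 \leq x \leq L(t_0) + 4$. By Lemma
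\ref{bounded}, we can fix $\delta \in (0,\delta_0]$ such that $\delta F \leq w$ when
$t = t_0$. Both functions vanish when $x = 0$, and $\delta F < 0 \leq w$ when $x = L+4$ by
Lemma \ref{sub}(i). Inside $D$, we have $Q(\delta F) \leq 0 = Qw$ by Lemma \ref{sub}(ii).
Lemma \ref{compare} now gives
\begin{equation}\label{lower}
w \geq \delta(H + G) \geq \delta H \qquad \mbox{for } t \geq t_0, \ 0 \leq x \leq L+4.
\end{equation}
This proves (\ref{main1}). Since $t^{1/3}\sin(\pi x/(ct^{1/3})) \rightarrow \pi x/c$ as
$t \rightarrow \infty$, we also obtain (\ref{main2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{extinct}]
Taking $x = L$ in (\ref{lower}) gives $u(t,L) \geq 11\delta$. Translating the particles shows
that $u$ is nondecreasing in $x$. Therefore
\begin{equation}\label{fromL}
u(t,x) \geq 11\delta \qquad \mbox{for } t \geq t_0, \ x \geq L(t).
\end{equation}

Consider the process without absorption, started from the origin. Let $N(s)$ be the number of
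particles at time $s$, and let $m(s)$ be the lowest position visited by any particle up to time
$s$. Almost surely, $m(s)$ is finite for all $s$ and $N(s) \rightarrow \infty$. Choose $s$ so
that $\E[(1 - 11\delta)^{N(s)}] \leq \varepsilon/4$. Then choose $y > 1$ so large that
$\P(m(s) < -y) \leq \varepsilon/4$ and $(\pi C_2/c)\, y e^{-\sqrt{2}y} \leq \varepsilon/2$.

Let $x \geq y + L(t_0)$ and $t_\pm = \tau(x \pm y)^3$, so that $L(t_\pm) = x \pm y$. By
(\ref{main1}) and (\ref{sine}),
$$\P_x(\zeta > t_+) \leq \frac{\pi C_2}{c} \, y e^{-\sqrt{2}y} \leq \frac{\varepsilon}{2}.$$
Now translate the process without absorption so that it starts from $x$. On the event
$\{m(s) \geq -y\}$, no particle has hit the origin by time $s$, and all $N(s)$ particles lie
in $[L(t_-),\infty)$. By the branching property and (\ref{fromL}),
$$\P_x(\zeta \leq t_-) \leq \P_x(\zeta \leq s + t_-)
\leq \P(m(s) < -y) + \E\big[(1 - 11\delta)^{N(s)}\big] \leq \frac{\varepsilon}{2}.$$
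Because $x \geq y$, we have $|t_\pm - \tau x^3| \leq 7\tau y x^2$. The theorem therefore holds
with $\beta = 8\tau y$.
\end{proof}

\end{document}
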